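\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Hitting probabilities via Wald's identity]{Hitting probabilities for L\'evy processes via Wald's identity}
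\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided estimate of Grzywny, Le\.zaj and Mi\'sta for the tail of the first hitting time of a bounded interval by a non-symmetric L\'evy process. One application of Wald's identity replaces the Harnack inequality and the estimates of heat kernels and Green functions in the original proof. We also show that their assumption on the compensated potential kernel, with a misprinted sign corrected, is necessary for the estimate.
\end{abstract}
\maketitle

\section{Introduction}

In this note we give a short proof of the main theorem of Grzywny, Le\.zaj and Mi\'sta \cite[Theorem 6.10]{GLM}. It concerns a real L\'evy process $\mathbf{X}$ with characteristic exponent $\psi$ such that, for some $\alpha>1$ and $\chi\in(0,1]$,
\begin{equation}\label{eq:standing}
\E X_1=0\qquad\text{and}\qquad \Re\psi(v\xi)\geq\chi v^{\alpha}\Re\psi(\xi)>0,\quad v\geq1,\ \xi>0.
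\end{equation}
Let $h$ be the concentration function, $H$ the symmetrized compensated potential kernel, and $\Vh$ the renewal function of the descending ladder height process. Under one more assumption, the probability that the process started at $x>R$ avoids $[-R,R]$ up to time $t$ is comparable with
\[
\frac{\Vh(x-R)}{\Vh\big(h^{-1}(1/t)\big)}\wedge1
\qquad\text{or with}\qquad
\frac{\Vh(x-R)}{\Vh(x)}\,\frac{H(x)}{H\big(h^{-1}(1/t)\big)}\wedge1,
\]
according as $t<1/h(R)$ or $t\geq1/h(R)$. The precise statement is Theorem \ref{thm:main}.

The difficulty lies in the factor $\Vh(x-R)$, which describes the decay near the interval. In \cite{GLM} it comes at the end of a long chain. Heat kernel bounds from \cite{GS} give an estimate of the Green function of an interval, and this leads to a Harnack inequality. The latter controls the derivatives of the renewal functions and the Green function of a half-line, from which two boundary estimates follow. The proof also needs the survival probability in a half-line \cite[Theorem 6]{TG19}, which in turn rests on \cite{GS} and \cite{KMR}.

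We use none of these results. Instead, we cut the path each time it has fallen by a further $d=x-R$, until the total fall reaches $R$. By Wald's identity the mean number of pieces is about $\Vh(x)/\Vh(d)$. Each piece starts a new copy of the process, and we place an interval of length $R$ at distance $d$ below its starting point. At most one piece can end with a jump over its interval, and all the intervals have a point in common. This bounds the probability of jumping over an interval and avoiding it by the probability of avoiding a point, with the correct boundary factor (Proposition \ref{prop:three}). The same count yields the half-line estimate and the boundary factor in the lower bound. Besides standard tools such as Fourier inversion and Doob's inequality, we quote only textbook facts from \cite{Bertoin}: the Laplace transform \eqref{eq:hit} of the hitting time of a point, and the basic properties of the local time at the infimum listed in Subsection \ref{subsec:fluct}.

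We prove the theorem in its full generality, with constants uniform in $R$, $x$ and $t$. Two misprints in its statement have to be corrected. First, $\Vh(x-1)$, left over from the case $R=1$, should be $\Vh(x-R)$. Second, the additional assumption is printed for the compensated kernel $K^\lambda(x)$, $x>0$, while the quantity needed in the proof is $K^\lambda(-x)$. We show that the estimate fails under the printed assumption and is equivalent to the corrected one. The asymptotic formulae and the Harnack inequality of \cite{GLM} are separate results, and we do not discuss them.

Hitting times of compact sets for recurrent stable processes were studied by Port \cite{Port}. For symmetric L\'evy processes, hitting times of points were treated by spectral methods in \cite{Kwasnicki,JK}. The symmetric case of Theorem \ref{thm:main} is due to Grzywny and Ryznar \cite{GR17}, who introduced the approach through the Harnack inequality. For starting points far from the interval we keep the idea of \cite{GR17,GLM}, which is to compare Laplace transforms for the interval and for a point. Separating the paths that jump over the interval is also done there, and, under a finite variance assumption, in \cite{Vysotsky,DWW}. Restarting at first passage times and Wald's identity are classical devices of renewal theory. What appears to be new is their use in Proposition \ref{prop:three}, and in particular the inequality \eqref{eq:jump}.

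Section \ref{sec:prelims} contains the notation and the Fourier estimates. The counting argument is in Section \ref{sec:boundary}. In Section \ref{sec:estimates} we prove the theorem, and in Subsection \ref{subsec:K} we examine its additional assumption.

\section{Preliminaries}\label{sec:prelims}

\noindent{\bf Notation}. We assume \eqref{eq:standing} throughout. We write $f\lesssim g$ if $f\leq Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Constants are positive and depend only on $\alpha$ and $\chi$. Where \eqref{eq:K} is assumed, they may also depend on the numbers $a$ and $c_1$ appearing there. The law of $x+\mathbf{X}$ is $\P^x$, and $\P=\P^0$. For a closed set $F$ let $T_F=\inf\{s\geq0\colon X_s\in F\}$. We abbreviate
\[
T_x=T_{\{x\}},\qquad \tau_d^-=T_{(-\infty,-d]},\qquad \tau_y^+=T_{[y,\infty)},\qquad B_R=[-R,R].
\]

The estimates in this section are known, see \cite{Pruitt}, \cite[Lemma 4]{TG14}, \cite[Lemmas 12 and 13]{TG19} and \cite{GR17,GLM}. We include their proofs so that the whole argument is on view.

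Since the mean is zero, $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$ with
\[
\psi(\xi)=\sigma^2\xi^2+\int_\R\big(1-e^{i\xi z}+i\xi z\big)\,\nu(dz),
\]
where $\sigma\geq0$ and $\nu$ is the L\'evy measure. The \emph{concentration function} is
\[
h(r)=\frac{\sigma^2}{r^2}+\int_\R\Big(1\wedge\frac{z^2}{r^2}\Big)\,\nu(dz),\quad r>0.
\]

\begin{lemma}\label{lem:psi}
We have $\Re\psi(\xi)\approx|\psi(\xi)|\approx h(1/\xi)$ for $\xi>0$, and
\begin{equation}\label{eq:hscal}
v^{-2}h(r)\leq h(vr)\lesssim v^{-\alpha}h(r),\quad v\geq1,\ r>0.
\end{equation}
\end{lemma}
\begin{proof}
As $1-w^{-1}\sin w\approx1\wedge w^2$ and $1-\cos w\leq2(1\wedge w^2)$, assumption \eqref{eq:standing} gives
\[
h(1/\xi)\approx\frac1\xi\int_0^\xi\Re\psi(s)\,ds\leq\chi^{-1}\Re\psi(\xi)\leq2\chi^{-1}h(1/\xi).
\]
Together with \eqref{eq:standing} this proves the upper bound in \eqref{eq:hscal}. The lower bound is clear from the definition of $h$. Finally, $|w-\sin w|\leq2(|w|\wedge w^2)\leq2\int_1^\infty(1\wedge w^2v^{-2})\,dv$, so
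\[
|\Im\psi(\xi)|\leq\int_\R|\xi z-\sin\xi z|\,\nu(dz)\leq2\int_1^\infty h(v/\xi)\,dv\lesssim h(1/\xi).\qedhere
\]
\end{proof}

By \eqref{eq:hscal}, $h(\infty)=0$ and $h(0^+)=\infty$. In particular $\sigma>0$ or $\nu$ is infinite, so the continuous function $h$ is strictly decreasing. Thus
\[
r_t=h^{-1}(1/t)
\]
defines an increasing bijection of $(0,\infty)$. Lemma \ref{lem:psi} also gives
\begin{equation}\label{eq:res}
\Re\frac1{\lambda+\psi(\xi)}\approx\frac1{|\lambda+\psi(\xi)|}\approx\frac1{\lambda+h(1/\xi)},\quad\lambda\geq0,\ \xi>0.
\end{equation}
For $\lambda>0$ these functions are integrable. Hence the measure $\int_0^\infty e^{-\lambda t}\P(X_t\in dx)\,dt$ has the bounded continuous density
\[
u^\lambda(x)=\frac1{2\pi}\int_\R\frac{e^{-ix\xi}}{\lambda+\psi(\xi)}\,d\xi.
\]
Whenever such a density exists, $\E e^{-\lambda T_x}=u^\lambda(x)/u^\lambda(0)$, see \cite[Corollary II.18 and Theorem II.19]{Bertoin}. The \emph{compensated $\lambda$-potential kernel} $K^\lambda(x)=u^\lambda(0)-u^\lambda(x)$ is therefore non-negative, and
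\begin{equation}\label{eq:hit}
\E^x\big[1-e^{-\lambda T_0}\big]=\frac{K^\lambda(-x)}{u^\lambda(0)},\quad x\in\R.
\end{equation}
Moreover,
\begin{equation}\label{eq:sym}
K^\lambda(x)+K^\lambda(-x)=\frac2\pi\int_0^\infty(1-\cos x\xi)\Re\frac1{\lambda+\psi(\xi)}\,d\xi.
\end{equation}
The \emph{symmetrized compensated potential kernel} $H(x)$ is the right-hand side of \eqref{eq:sym} with $\lambda=0$. It is even, and \eqref{eq:res} shows that
\begin{equation}\label{eq:KH}
0\leq K^\lambda(x)\lesssim H(x),\quad\lambda>0,\ x\in\R.
\end{equation}

\begin{lemma}\label{lem:H}
We have $u^{h(r)}(0)\approx H(r)\approx1/(rh(r))$ for $r>0$. In particular, $H(2r)\approx H(r)$,
\begin{equation}\label{eq:ut}
u^{1/t}(0)\approx H(r_t)\approx t/r_t,\quad t>0,
\end{equation}
and
\begin{equation}\label{eq:Hscal}
H(z)\lesssim(|z|/r)^{\alpha-1}H(r),\quad|z|\leq r.
\end{equation}
\end{lemma}
\begin{proof}
Put $g(v)=h(r/v)/h(r)$. By \eqref{eq:res} and the substitution $\xi=v/r$,
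\[
u^{h(r)}(0)\approx\frac1{rh(r)}\int_0^\infty\frac{dv}{1+g(v)},\qquad
H(r)\approx\frac1{rh(r)}\int_0^\infty\frac{1-\cos v}{g(v)}\,dv.
\]
By \eqref{eq:hscal}, $v^2\leq g(v)\leq1$ for $v\leq1$ and $g(v)\gtrsim v^\alpha$ for $v\geq1$. So both integrals are comparable with $1$. The remaining claims follow from this and \eqref{eq:hscal}.
\end{proof}

\begin{lemma}\label{lem:rough}
For $x\in\R$ and $t>0$,
\begin{equation}\label{eq:point}
\P^x(T_0>t)\leq2\,\E^x\big[1-e^{-T_0/t}\big]\lesssim\frac{H(x)}{H(r_t)}.
\end{equation}
Furthermore, there is a constant $M\geq1$ such that for all $t>0$ and $|z|\leq r_t/M$,
\begin{equation}\label{eq:M}
\P(T_z\leq t)\geq\tfrac34\qquad\text{and}\qquad\P\big(\tau^-_{Mr_t}>t\big)\geq\tfrac34.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality in \eqref{eq:point} holds because $1-e^{-1}>1/2$, and the second by \eqref{eq:hit}, \eqref{eq:KH} and \eqref{eq:ut}. In view of \eqref{eq:Hscal} we get $\P(T_z>t)\lesssim M^{1-\alpha}$ for $|z|\leq r_t/M$. Next, Lemma \ref{lem:psi} gives $t|\psi(\xi)|\lesssim(r_t\xi)^\alpha$ for $0<\xi\leq1/r_t$, whence
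\[
\E|X_t|=\frac2\pi\int_0^\infty\frac{1-\Re e^{-t\psi(\xi)}}{\xi^2}\,d\xi
\lesssim\int_0^\infty\frac{1\wedge(r_t\xi)^\alpha}{\xi^2}\,d\xi\approx r_t.
\]
Since $\mathbf{X}$ is a martingale, Doob's inequality yields $\P(\tau^-_{Mr_t}\leq t)\lesssim1/M$. Now take $M$ large.
\end{proof}

\subsection{Fluctuation theory}\label{subsec:fluct}
Letting $t\to\infty$ in \eqref{eq:point}, we see that each point is hit almost surely. Letting $x\to0^+$, we see that $0$ is regular for $(-\infty,0)$. Put $I_t=\inf_{s\leq t}X_s$, and let $(\FF_t)$ be the usual filtration of $\mathbf{X}$. We use the following standard facts, see \cite[Sections III.1, IV.2 and VI.1]{Bertoin}.

The reflected process $\mathbf{X}-\mathbf{I}$ has a continuous local time $\mathbf{L}$ at $0$. If $S$ is a finite stopping time with $X_S=I_S$, then $(X_{S+s}-X_S,\,L_{S+s}-L_S)_{s\geq0}$ is independent of $\FF_S$ and has the law of $(\mathbf{X},\mathbf{L})$. The \emph{descending ladder height process} $s\mapsto-I_{L_s^{-1}}$ is a subordinator, and its \emph{renewal function}
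\[
\Vh(x)=\int_0^\infty\P\big(-I_{L_s^{-1}}\leq x\big)\,ds,\quad x>0,
\]
is finite, positive, non-decreasing and subadditive. In particular $\Vh(vx)\leq2v\Vh(x)$ for $v\geq1$, which we use without comment.

By regularity, $\tau_x^-$ almost surely equals the first time at which $\mathbf{X}$ is strictly below $-x$. A change of variables in the definition of $\Vh$ therefore gives
\begin{equation}\label{eq:VL}
\Vh(x)=\E\int_0^\infty\ind_{\{I_s\geq-x\}}\,dL_s=\E L_{\tau_x^-},\quad x>0.
\end{equation}

\section{Wald's identity and boundary behaviour}\label{sec:boundary}

In this section the process starts at $0$. Fix $b,d>0$, put $S_0=0$, and define
\[
X^k_s=X_{S_k+s}-X_{S_k},\qquad S_{k+1}=S_k+\tau_d^-(\mathbf{X}^k),\qquad N=\min\{k\colon X_{S_k}\leq-b\}.
\]
The $S_k$ are finite stopping times with $X_{S_k}=I_{S_k}\leq-kd$, so $N$ is bounded. If $k<N$, then $-b<X_{S_k}\leq0$, and $X_s>X_{S_k}-d>-b-d$ for all $s<S_{k+1}$. Hence
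\begin{equation}\label{eq:sandwich}
\tau_b^-\leq S_N\leq\tau^-_{b+d}.
\end{equation}

\begin{lemma}\label{lem:wald}
Let $A$ be a measurable set of paths and let $A_k=\{k<N,\ \mathbf{X}^k\in A\}$. Then
\[
\frac{\Vh(b)}{\Vh(d)}\,\P(A)\leq\sum_{k\geq0}\P(A_k)\leq\frac{\Vh(b+d)}{\Vh(d)}\,\P(A).
\]
\end{lemma}
\begin{proof}
Since $\{k<N\}\in\FF_{S_k}$, the sum equals $\P(A)\,\E N$. For the same reason, \eqref{eq:VL} gives Wald's identity
\[
\E L_{S_N}=\sum_{k\geq0}\E\big[k<N;\,L_{S_{k+1}}-L_{S_k}\big]=\Vh(d)\,\E N.
\]
By \eqref{eq:sandwich} and \eqref{eq:VL}, the left-hand side lies between $\Vh(b)$ and $\Vh(b+d)$.
\end{proof}

We apply the lemma to three sets $A$.

\begin{proposition}\label{prop:three}
For all $b,d,t,y>0$,
\begin{align}
\P\big(\tau_d^-\leq t<T_{[-b-d,-d]}\big)&\leq\frac{\Vh(d)}{\Vh(b)}\,\P(T_{-b-d}>t),\label{eq:jump}\\
\P(\tau_d^->t)\,\P(\tau_b^-\leq t)&\leq\frac{\Vh(d)}{\Vh(b)},\label{eq:stay}\\
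\P(\tau_y^+<\tau_d^-)&\geq\frac{\Vh(d)}{\Vh(b+d)}\,\P(\tau_y^+<\tau_b^-).\label{eq:up}
\end{align}
\end{proposition}
\begin{proof}
For \eqref{eq:jump} take $A=\{\tau_d^-\leq t<T_{[-b-d,-d]}\}$. On $A_k$ the path $\mathbf{X}^k$ jumps over $[-b-d,-d]$ at its first passage, so $X_{S_{k+1}}<-b$ and $N=k+1$. Thus the events $A_k$ are disjoint. Furthermore, on $A_k$ the point $-b-d$ is not visited before time $S_k$, by \eqref{eq:sandwich}. Nor is it visited during $[S_k,S_k+t]$, because $-b<X_{S_k}\leq0$ implies
\[
-b-d\in X_{S_k}+[-b-d,-d].
\]
Hence $\sum_k\P(A_k)\leq\P(T_{-b-d}>t)$, and Lemma \ref{lem:wald} gives \eqref{eq:jump}.

For \eqref{eq:stay} take $A=\{S_1>t,\ \tau_b^-(\mathbf{X}^1)\leq t\}$, whose probability is the left-hand side of \eqref{eq:stay}. On $A_k$ we have $S_{k+1}-S_k>t$. Since $X_{S_{k+1}}\leq-d$, we also have $S_N\leq\tau^-_{b+d}\leq S_{k+1}+t$. So $k$ is the last index $j<N$ with $S_{j+1}-S_j>t$. The events $A_k$ are again disjoint, and $\sum_k\P(A_k)\leq1$.

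For \eqref{eq:up} take $A=\{\tau_y^+<\tau_d^-\}$. If $\tau_y^+<\tau_b^-$, then by \eqref{eq:sandwich} there is $k<N$ with $S_k\leq\tau_y^+<S_{k+1}$. As $X_{S_k}\leq0$, the event $A_k$ occurs. Hence $\sum_k\P(A_k)\geq\P(\tau_y^+<\tau_b^-)$.
\end{proof}

In particular, we recover the lower bound in \cite[Proposition 2.5]{GLM} and the half-line estimate \cite[Theorem 6]{TG19}.

\begin{corollary}\label{cor:half}
For all $d,t,y>0$,
\[
\P(\tau_y^+<\tau_d^-)\gtrsim\frac{\Vh(d)}{\Vh(y)}\wedge1
\qquad\text{and}\qquad
\P(\tau_d^->t)\approx\frac{\Vh(d)}{\Vh(r_t)}\wedge1.
\]
\end{corollary}
\begin{proof}
Choose $s$ with $r_s=My$ and put $b=M^2y$. By \eqref{eq:M}, $\P(\tau_y^+<\tau_b^-)\geq\P(T_y\leq s<\tau_b^-)\geq1/2$. Since $\Vh(b+d)\lesssim\Vh(y)+\Vh(d)$, the first claim follows from \eqref{eq:up}.

For $b=r_t/M$ we have $\P(\tau_b^-\leq t)\geq3/4$ by \eqref{eq:M}, so \eqref{eq:stay} gives the upper bound in the second claim. For the lower bound, the strong Markov property yields
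\[
\P(\tau_d^->t)\geq\P\big(\tau^+_{Mr_t}<\tau_d^-\big)\,\P\big(\tau^-_{Mr_t}>t\big),
\]
and we apply the first claim and \eqref{eq:M}.
\end{proof}

\section{Estimates}\label{sec:estimates}

The additional assumption of the theorem is that for some $a,c_1>0$,
\begin{equation}\label{eq:K}
K^\lambda(-x)\geq c_1H(x),\quad x>0,\ 0<\lambda\leq ah(x).
\end{equation}
Put
\[
\Phi(x,t)=\frac{H(x)}{H(r_t)}\wedge1.
\]
By \eqref{eq:Hscal}, $\Phi(x,t)\lesssim\Phi(z,t)$ for $0<x\leq z$.

We first treat distant starting points, as in \cite[Proposition 5.3]{GR17} and \cite[Proposition 6.9]{GLM}. The last step of the proof is an elementary form of the inversion of Laplace transforms in \cite[Lemma 13]{BGR}.

\begin{lemma}\label{lem:far}
Assume \eqref{eq:K}. There is a constant $m\geq2$ such that for all $R\geq0$, $x>mR$ and $t>0$,
\[
\P^x(T_{B_R}>t)\gtrsim\Phi(x,t).
\]
\end{lemma}
\begin{proof}
Write $T=T_{B_R}$. If $x\geq r_t$, then $\P^x(T>t)\geq\P(\tau^-_{x/2}>t)\gtrsim1$ by Corollary \ref{cor:half}.

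Let $x<r_t$, and let $\lambda=\epsilon/t$ with $0<\epsilon\leq a\wedge1$, so that $\lambda\leq ah(x)$. We have $T\leq T_0<\infty$ and
\[
1-e^{-\lambda T_0}\leq\big(1-e^{-\lambda T}\big)+\big(1-e^{-\lambda(T_0-T)}\big).
\]
Apply the strong Markov property at $T$ and \eqref{eq:hit}, and then \eqref{eq:K}, \eqref{eq:KH} and \eqref{eq:Hscal}. This gives
\[
u^\lambda(0)\,\E^x\big[1-e^{-\lambda T}\big]\geq K^\lambda(-x)-\sup_{|z|\leq R}K^\lambda(z)\geq\big(c_1-C_1m^{1-\alpha}\big)H(x).
\]
Fix $m\geq2$ with $C_1m^{1-\alpha}\leq c_1/2$. The lower bound in \eqref{eq:hscal} shows that $r_{t/\epsilon}\geq\epsilon^{-1/2}r_t$. Hence $u^\lambda(0)\lesssim\epsilon^{-1/2}H(r_t)$, by \eqref{eq:ut}. Now we use the inequality
\[
1-e^{-\epsilon s}\leq\ind_{\{s>1\}}+2\epsilon(1-e^{-s}),\quad s\geq0,
\]
with $s=T/t$. Together with $T\leq T_0$ and \eqref{eq:point} it yields
\[
\P^x(T>t)\geq\E^x\big[1-e^{-\lambda T}\big]-2\epsilon\,\E^x\big[1-e^{-T_0/t}\big]
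\geq\big(c_2\sqrt\epsilon-C_2\epsilon\big)\frac{H(x)}{H(r_t)},
\]
where $c_2$ and $C_2$ do not depend on $\epsilon$. It remains to fix $\epsilon$ small enough.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing} and \eqref{eq:K}, and let $x>R>0$. If $0<t<1/h(R)$, then
\begin{equation}\label{eq:small}
\P^x(T_{B_R}>t)\approx\frac{\Vh(x-R)}{\Vh\big(h^{-1}(1/t)\big)}\wedge1.
\end{equation}
If $t\geq1/h(R)$, then
\begin{equation}\label{eq:large}
\P^x(T_{B_R}>t)\approx\frac{\Vh(x-R)}{\Vh(x)}\frac{H(x)}{H\big(h^{-1}(1/t)\big)}\wedge1
\approx\frac{\Vh(x-R)}{\Vh(x)}\frac{H(x)}{t/h^{-1}(1/t)}\wedge1.
\end{equation}
The constants depend only on $\alpha$, $\chi$, $a$ and $c_1$. Assumption \eqref{eq:K} is needed only for the lower bound on the probability in \eqref{eq:large}.
\end{theorem}
\begin{proof}
Put $d=x-R$, $p=\P^x(T_{B_R}>t)$ and $q=\P^x(T_0>t)$. Then $p\leq q\lesssim\Phi(x,t)$, by \eqref{eq:point}. Since $[-R-d,-d]\subset B_R-x\subset(-\infty,-d]$, inequality \eqref{eq:jump} with $b=R$ gives
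\begin{equation}\label{eq:key}
\P(\tau_d^->t)\leq p\leq\P(\tau_d^->t)+\frac{\Vh(d)}{\Vh(R)}\,q.
\end{equation}

If $t<1/h(R)$, then $r_t<R$, so the last term in \eqref{eq:key} is at most $\Vh(d)/\Vh(r_t)$. As $p\leq1$, Corollary \ref{cor:half} gives \eqref{eq:small}.

Let $t\geq1/h(R)$, that is $r_t\geq R$, and put $w=\big(\Vh(d)/\Vh(R)\big)\wedge1$. Applying Corollary \ref{cor:half} twice, we get
\[
\P(\tau_d^->t)\lesssim\frac{\Vh(d)}{\Vh(R)}\,\frac{\Vh(R)}{\Vh(r_t)}
\lesssim\frac{\Vh(d)}{\Vh(R)}\,\P(\tau_R^->t)\leq\frac{\Vh(d)}{\Vh(R)}\,q.
\]
By \eqref{eq:key} and $p\leq q$, it follows that $p\lesssim wq\lesssim w\,\Phi(x,t)$. For the converse we let the process rise by $mR$ before it falls by $d$. By the strong Markov property, Corollary \ref{cor:half} and Lemma \ref{lem:far},
\[
p\geq\P\big(\tau^+_{mR}<\tau_d^-\big)\inf_{z\geq x+mR}\P^z(T_{B_R}>t)\gtrsim w\,\Phi(x,t).
\]

Thus $p\approx w\,\Phi(x,t)$, and it remains to rewrite this product. If $x\geq2R$, then $w=1$. If $x<2R$, then $H(x)\lesssim H(2r_t)\approx H(r_t)$. In both cases $w\,\Phi(x,t)\approx\big(wH(x)/H(r_t)\big)\wedge1$. Finally, $\Vh(x)\approx\max\{\Vh(d),\Vh(R)\}$ gives $w\approx\Vh(d)/\Vh(x)$, and $H(r_t)\approx t/r_t$ by \eqref{eq:ut}. This proves \eqref{eq:large}.
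\end{proof}

\subsection{The assumption on the compensated kernel}\label{subsec:K}
The proof of Theorem \ref{thm:main} is complete. We finish by justifying the sign in \eqref{eq:K}. First, this assumption cannot be weakened.

\begin{proposition}\label{prop:nec}
Assume \eqref{eq:standing}. If \eqref{eq:large} holds for all $x>R>0$ and $t\geq1/h(R)$, with constants independent of $R$, $x$ and $t$, then \eqref{eq:K} holds with $a=1$ and some $c_1>0$.
\end{proposition}
\begin{proof}
Let $x>0$ and $0<\lambda\leq h(x)$. Take $t=1/\lambda$ and $R=x/2$, so that $r_t\geq x>R$ and $\Vh(x-R)\geq\Vh(x)/2$. By \eqref{eq:hit}, \eqref{eq:point}, \eqref{eq:large} and Lemma \ref{lem:H},
\[
K^\lambda(-x)\geq\tfrac12u^{1/t}(0)\,\P^x(T_{B_R}>t)\geq c\,\big(H(x)\wedge H(r_t)\big)\geq c_1H(x),
\]
with $c,c_1>0$ independent of $x$ and $\lambda$.
\end{proof}

Restricting the integral in \eqref{eq:sym} to $\xi<1/x$ and using \eqref{eq:res} and Lemma \ref{lem:H}, we get
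\begin{equation}\label{eq:both}
K^\lambda(x)+K^\lambda(-x)\gtrsim H(x),\quad x>0,\ 0<\lambda\leq h(x).
\end{equation}
So \eqref{eq:K} always holds for symmetric processes, and Theorem \ref{thm:main} contains the estimate of \cite{GR17}.

In \cite[Theorem 6.10]{GLM} the assumption is printed with $K^\lambda(x)$ in place of $K^\lambda(-x)$. It is used in \cite[Lemma 6.8]{GLM} as a lower bound for $u^\lambda(0)\,\E^x[1-e^{-\lambda T_0}]$, which by \eqref{eq:hit} is $K^\lambda(-x)$. The printed version is \eqref{eq:K} for the process $-\mathbf{X}$. By Theorem \ref{thm:main} it yields the mirror image of the estimates, for $x<-R$ and with the ascending renewal function.

It does not yield \eqref{eq:large} for $x>R$. To see this, let $\mathbf{X}$ be strictly $\alpha$-stable, $1<\alpha<2$, with no negative jumps, and normalized so that $h(r)=r^{-\alpha}$. Then $H(x)\approx|x|^{\alpha-1}$ and $\Vh$ is linear. The process cannot jump over $B_R$ from the right, so by Corollary \ref{cor:half},
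\[
\P^x(T_{B_R}>t)=\P(\tau^-_{x-R}>t)\approx\frac{x-R}{t^{1/\alpha}}\wedge1,\quad x>R\geq0.
\]
The right-hand side of \eqref{eq:large} has the larger order $t^{1/\alpha-1}$ as $t\to\infty$, so \eqref{eq:large} fails. On the other hand, the case $R=0$ together with \eqref{eq:hit} and \eqref{eq:ut} gives, for $x>0$,
\[
K^\lambda(-x)=\lambda u^\lambda(0)\int_0^\infty e^{-\lambda t}\,\P^x(T_0>t)\,dt
\lesssim x\lambda^{2/\alpha-1}\approx\Big(\frac{\lambda}{h(x)}\Big)^{2/\alpha-1}H(x).
\]
By \eqref{eq:both}, if $a$ is small enough, then $K^\lambda(x)\gtrsim H(x)$ for $x>0$ and $\lambda\leq ah(x)$. Thus this process satisfies the printed assumption.

\end{document}
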